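\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nm}[2]{\lVert #1\rVert_{(#2)}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\allowdisplaybreaks

\begin{document}
\title{\textbf{Uniform normal approximation in mixed-norm balls\\ and the critical volume of their intersections}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

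\begin{abstract}
\small
Let $X$ be uniformly distributed in the unit ball of $\ell_p^m(\ell_q^n)$. We prove a Berry--Esseen bound for the $\ell_r^m(\ell_s^n)$-norm of $X$ that holds for all $m$ and $n$ simultaneously, with rate $(mn)^{-1/2}$ when $q\neq s$. We then determine the volume of the intersection of two mixed-norm balls at the critical dilation, which solves a problem of Juhos, Kabluchko, and Prochno. For finite exponents with $q\ne s$ the critical volume has a phase transition at $m\asymp n^{2k-1}$, where $k$ is an integer depending on the exponents. Generically $k=1$, but $k=2$ and $k\geq3$ occur. By a Borel summation argument, the transition is absent only if both balls are ordinary $\ell_p$-balls. We also treat $r=\infty$ and $s=\infty$. Together with the known cases, this describes the limiting volume for all exponents in $(0,\infty]$ and all relative sizes of $m$ and $n$.
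\end{abstract}

\tableofcontents

\section{Introduction and main results}

Concentration of volume often forces two high-dimensional bodies to overlap either almost completely or hardly at all. The model case is due to Schechtman and Schmuckenschl\"ager \cite{SS}. If an $\ell_q^n$-ball of volume one is intersected with the $t$-fold dilate of an $\ell_s^n$-ball of volume one, the volume of the intersection tends to $0$ below an explicit value of $t$ and to $1$ above it. At that value the limit is $1/2$, as Schmuckenschl\"ager \cite{Schm} deduced from a central limit theorem; see also Kabluchko, Prochno, and Th\"ale \cite{KPT}. Related results are known for Orlicz balls \cite{KP,FP}, Lorentz balls \cite{MP}, and Schatten balls \cite{WZ}.

Our starting point is the work of Juhos, Kabluchko, and Prochno \cite{JKP} on the mixed-norm spaces $\ell_p^m(\ell_q^n)$. Two questions arise from it.

\textit{Motivation 1: normal approximation in two dimension parameters.} Theorems C, D, and E of \cite{JKP} are weak limit theorems for one mixed norm of a uniform point in the ball of another. They treat separately the cases where $m$, $n$, or both tend to infinity, and they give no rate. For ordinary $\ell_p$-balls, Berry--Esseen type bounds were obtained by Johnston and Prochno \cite{JP}. We prove one inequality that is valid in all three regimes.

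\textit{Motivation 2: the volume at the threshold.} Suppose that $m,n\to\infty$ and that the inner exponents differ. Then \cite[Corollary 7]{JKP} gives the critical volume under the hypothesis that a certain limit exists. Deciding when it exists is posed as an open problem in \cite[Remark 8]{JKP}. Moreover, for $n\to\infty$ both exponents of the second ball are required to be finite. We remove the hypothesis, compute the limit, and allow infinite exponents.

\subsubsection*{The mathematical setup}

Throughout, $p,q,r,s\in(0,\infty]$ and $(p,q)\ne(r,s)$. In \cite{JKP} these exponents are called $p_1,q_1,p_2,q_2$. We use the conventions $c/\infty=0$ and $\infty^{1/\infty}=1$. For $a\in\R^{m\times n}$ with rows $a_i$ put $\|a\|_{p,q}=\|(\|a_i\|_q)_{i\le m}\|_p$. Let $\B_{p,q}^{m,n}$ be the unit ball and $\D_{p,q}^{m,n}$ its dilate of volume one. With $X$ uniform on $\B_{p,q}^{m,n}$, we study
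\[
T:=m^{1/p-1/r}n^{1/q-1/s}\|X\|_{r,s}\qquad\text{and}\qquad V^{m,n}(t):=\vol\bigl(\D_{p,q}^{m,n}\cap t\,\D_{r,s}^{m,n}\bigr).
\]

Let $\eta_1,\eta_2,\dots$ be independent $q$-Gaussian variables. That is, their density is proportional to $e^{-|y|^q/q}$, or uniform on $[-1,1]$ if $q=\infty$. For $s<\infty$ put
\[
M:=\E|\eta_1|^s,\quad Z:=\frac{|\eta_1|^s}{M},\quad v:=\Var Z,\quad \kappa:=\E(Z-1)^3,\quad \sigma^2:=\frac{v}{s^2}-\frac1q .
\]
One has $\sigma^2=\Var(Z/s-|\eta_1|^q/q)$, where the second term is omitted if $q=\infty$. Hence $\sigma>0$ exactly when $q\neq s$. For $q=s=\infty$ we set $M^{1/s}=1$ and $\sigma=0$.

Write $|y|_q:=d^{-1/q}\|y\|_q$ for $y\in\R^d$. Let $\rho>0$ be independent of $\eta=(\eta_j)_{j\le n}$. If $p<\infty$, then $\rho^p$ is gamma distributed with shape $n/p$ and mean $1$. If $p=\infty$, then $\rho^n$ is uniform on $[0,1]$. The norm of one row of $X$ is modelled by
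\[
Y:=\rho\,\frac{|\eta|_s}{|\eta|_q}.
\]
The volumes of the balls are described by $h_q:=2\Gamma(1+1/q)(eq)^{1/q}$ and
\[
\omega(z):=\log\Gamma(z+1)-z\log z+z,\qquad L(z):=\omega(z/p)-\omega(z/q)-\omega(z/r)+\omega(z/s),
\]
with $\omega(0)=0$. Finally, for $r,s<\infty$ we define
\[
\mu_n:=(\E Y^r)^{1/r},\quad \sigma_n^2:=\frac{n}{r^2}\Bigl(\frac{\E Y^{2r}}{(\E Y^r)^2}-1\Bigr)-\frac1p,\quad
A:=\frac{h_q}{h_sM^{1/s}},\quad A_n:=\frac{h_q\,e^{L(n)/n}}{h_s\,\mu_n}.
\]
By \cite{JKP}, the threshold for $V^{m,n}$ is $1/A_n$ when $n$ is fixed and $m\to\infty$, and it is $1/A$ when $n\to\infty$. We write $\Phi$ for the standard normal distribution function.

\subsection{Main results---a uniform Berry--Esseen theorem}

\begin{thm}\label{A}
Let $r,s<\infty$. There is $C=C(p,q,r,s)$ such that for all $m\ge1$ and $n\ge2$,
\[
\sup_{y\in\R}\Bigl|\PP\Bigl[\frac{\sqrt{mn}}{\sigma_n}\log\frac{T}{\mu_n}\le y\Bigr]-\Phi(y)\Bigr|\le
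\begin{cases}C/\sqrt{mn}&\text{if }q\ne s,\\ C/\sqrt m&\text{if }q=s.\end{cases}
\]
If $q\neq s$, then $\sigma_n^2=\sigma^2+O(1/n)$. If $q=s$, then $n\sigma_n^2$ tends to $(r-p)^2/(2p^2)$ for $p<\infty$ and to $1$ for $p=\infty$.
\end{thm}

\begin{rem}
The order $(mn)^{-1/2}$ cannot be improved in general. For $p=q=\infty$ and $r=s$, the variable $T^s/M$ is the mean of $mn$ independent copies of $Z$. By the classical Edgeworth expansion, the difference at $y=1$ is then asymptotic to $\Phi'(1)\sqrt v/(2\sqrt{mn})$. For $q=s$ no rate in $n$ is possible, since the limit for fixed $m$ is not Gaussian \cite[Theorem D]{JKP}.
\end{rem}

\subsection{Main results---expansion and rigidity of the threshold}

The critical volume depends on how fast $A_n$ approaches $A$. Part (c) of the next theorem says that, apart from the classical case, this never happens faster than every power of $n$.

\begin{thm}\label{B}
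Let $r,s<\infty$ and $q\ne s$, and put $x:=r/s$.
\begin{enumerate}
\item[(a)] If $q<p=\infty$, then $\log(A_n/A)=-\frac{\log n}{2n}+O(\frac1n)$. If $p<q=\infty$, then $\log(A_n/A)=\frac{\log n}{2n}+O(\frac1n)$.
\item[(b)] If $p$ and $q$ are both finite or both infinite, there is a complete asymptotic expansion $\log(A_n/A)\sim\sum_{k\ge1}c_kn^{-k}$. Its first coefficients are
\begin{align*}
c_1&=\frac12\Bigl(\log\frac{qr}{ps}-\frac{(r-s)v}{s^2}-\frac rp+\frac rq\Bigr),\\
c_2&=\frac{p-q}{6}+\frac{s-r}{12}+\frac{r^2}{6}\Bigl(\frac1p-\frac1q\Bigr)-\frac{x-1}{s}\Bigl(\frac{(x-2)\kappa}{6}+\frac{(3-2x)v^2}{4}\Bigr),
\end{align*}
where $q/p=1$ and $p-q=0$ if $p=q=\infty$.
\item[(c)] In the situation of (b), all $c_k$ vanish if and only if $p=q$ and $r=s$.
\end{enumerate}
\end{thm}

Each $c_k$ is obtained by a finite computation from \eqref{G}, \eqref{H}, and \eqref{dn} below.

\subsection{Applications---volume of intersections for all exponents}

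\begin{cor}[finite $r$ and $s$]\label{crit}
Let $r,s<\infty$ and $q\ne s$. For all $m\ge1$, $n\ge2$, and $t>0$,
\begin{equation}\label{Vapprox}
\Bigl|V^{m,n}(t)-\Phi\Bigl(\frac{\sqrt{mn}}{\sigma_n}\log(tA_n)\Bigr)\Bigr|\le\frac{C}{\sqrt{mn}}\cdot\begin{cases}1&\text{if }p<\infty,\\ \log(mn)&\text{if }p=\infty.\end{cases}
\end{equation}
As $n\to\infty$ we have, uniformly in $m\geq 1$,
\[
V^{m,n}(1/A)=\Phi\bigl(\theta_{m,n}/\sigma\bigr)+o(1),\qquad
\theta_{m,n}:=\begin{cases}
0&\text{if }p=q\text{ and }r=s,\\
-\frac12\sqrt{m/n}\,\log n&\text{if }q<p=\infty,\\
\frac12\sqrt{m/n}\,\log n&\text{if }p<q=\infty,\\
c_k\sqrt{m/n^{2k-1}}&\text{otherwise}.
\end{cases}
\]
In the last case $k$ is the least index with $c_k\ne0$, which exists by Theorem \ref{B}(c). The limit assumed in \cite[Corollary 7]{JKP} exists if and only if $\theta_{m(n),n}$ converges in $[-\infty,\infty]$, and then the two limits agree.
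\end{cor}

\begin{rem}\label{ex}
\begin{enumerate}
\item Let $p=1$, $q=2$, and $r=s\neq2$. Then $2c_1=\log2-s/2$ and $12c_2=s^2-2$. For $m/n\to\infty$ the critical volume therefore tends to $1$ if $s<2\log 2$ and to $0$ if $s>2\log2$. For $s=2\log2$ we have $k=2$, and the transition takes place at $m\asymp n^3$.
\item The case $k\ge3$ also occurs. Take $q=1$ and $s=2$, so that $v=5$ and $\kappa=74$. Put $x=5+2\log u-4u$, $r=2x$, and $p=x/u$. Here $u\in(u_0,\frac12]$, and $u_0$ is the zero of $x$ in $(0,\frac12)$. Then $c_1=0$ and
\[
c_2=\frac{x(1-u)}{6u}+\frac{2x(u-x)}3+\frac{(x-1)(71+2x)}{24}.
\]
This tends to $-71/24$ as $u\downarrow u_0$ and exceeds $0.9$ at $u=\frac12$, so it vanishes in between. There $r/p=2u\neq s/q$, and thus $3\le k<\infty$.
\end{enumerate}
\end{rem}

For $r=\infty$ the largest row decides, and the threshold itself moves once $m$ is large enough. Assume that $s<\infty$ or $q=s$. Put $\alpha:=q/s$ if $q<s$, and $\alpha:=1$ otherwise. Let $I_p(u):=(u^p-1)/p-\log u$ for $p<\infty$. Let $I_\infty(u):=-\log u$ for $u\le1$ and $I_\infty(u):=\infty$ for $u>1$. For $\gamma\in[0,\infty)$ define
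\[
y_\gamma:=\begin{cases}
\bigl(M+(q\gamma)^{s/q}\bigr)^{1/s}&\text{if }q<s,\\
\max\{u: I_p(u)\le\gamma\}&\text{if }q=s,\\
\max\{u\,w_1^{1/s}w_2^{-1/q}: I_p(u)+\mathcal J(w_1,w_2)\le\gamma\}&\text{if }q>s.
\end{cases}
\]
Here $\mathcal J$ is the Legendre transform of the cumulant generating function of $(|\eta_1|^s,|\eta_1|^q)$. The second coordinate is omitted if $q=\infty$. Set $y_\infty:=\sup_\gamma y_\gamma$ and $\tau_\gamma:=y_\gamma h_s/h_q$. Thus $\tau_0=h_sM^{1/s}/h_q$ is the threshold known for finite $r$.

\begin{thm}[$r=\infty$]\label{C}
Let $r=\infty$, and let $s<\infty$ or $q=s$. Let $n\to\infty$ and $m=m(n)$ with $n^{-\alpha}\log m\to\gamma\in[0,\infty]$. Then $V^{m,n}(t)\to0$ for $t<\tau_\gamma$ and $V^{m,n}(t)\to1$ for $t>\tau_\gamma$. At the threshold the following holds.
\begin{enumerate}
\item[(a)] If $m$ is fixed, then, with independent standard Gaussian variables $\zeta_i,\zeta_i'$,
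\[
V^{m,n}(\tau_0)\to\PP\Bigl[\max_{i\le m}\Bigl(\sigma\zeta_i+p^{-1/2}\Bigl(\zeta_i'-\frac1m\sum_{j\le m}\zeta_j'\Bigr)\Bigr)\le0\Bigr].
\]
\item[(b)] If $m\to\infty$ and $\gamma=0$, then $V^{m,n}(\tau_0)\to0$.
\item[(c)] If $0<\gamma<\infty$, then $V^{m,n}(\tau_\gamma)=e^{-m\pi_n}+o(1)$, where $\pi_n:=\PP[Y>y_\gamma e^{L(n)/n}]$ does not depend on $m$. Every number in $[0,1]$ is the limit for some sequence $m(n)$ with the given $\gamma$.
\item[(d)] One has $\tau_\infty<\infty$ exactly if $p=\infty$ and $s<q$. In that case $\tau_\infty=h_s/h_q$ and $V^{m,n}(\tau_\infty)=1$ for all $m,n$.
\end{enumerate}
\end{thm}

The limit in (a) is $2^{-m}$ for $p=\infty$, and it is $\frac14-\frac1{2\pi}\arcsin\frac{1}{1+2p\sigma^2}$ for $m=2$.

\begin{prop}[the remaining cases]\label{rest}
Let $t>0$ be fixed.
\begin{enumerate}
\item[(a)] If $q<s=\infty$, then $V^{m,n}(t)\to0$ as $n\to\infty$, uniformly in $m$.
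\item[(b)] If $q=s$, then $V^{m,n}(t)$ does not depend on their common value.
\item[(c)] Let $r=\infty$ and let $n$ be fixed. If $p<\infty$, then $V^{m,n}(t)\to0$ as $m\to\infty$. If $p=\infty$, then $V^{m,n}(t)=V^{1,n}(t)^m$.
\end{enumerate}
\end{prop}

\begin{rem}
For $r<\infty$, the case of fixed $n$ and the case $q=s<\infty$ are treated in \cite[Corollaries 4, 5, 7]{JKP}. Every sequence with $mn\to\infty$ has a subsequence falling under one of these results or one of ours. So all exponents and all growth regimes are now covered. Three points are left open. We do not know whether $k$ in Corollary \ref{crit} is bounded over all exponents. We give no closed form for $\pi_n$ in Theorem \ref{C}(c). Finally, for $q<s=\infty$ we do not study dilations $t$ that grow with $n$.
\end{rem}

\section{Notation and preliminaries}

\subsection{Notation}

We put $N:=mn$ and write $\nm{W}{K}:=(\E|W|^K)^{1/K}$. Constants $C$ may change from line to line. They depend only on the exponents and on the orders of the moments involved. Let $W$ be a function of independent variables $\xi_j$, which we call \emph{cells}. Then $W^{(j)}$ is obtained by replacing $\xi_j$ with an independent copy $\xi_j'$. We set $D_jW:=W-W^{(j)}$ and, for $j\neq k$, $D_jD_kW:=W-W^{(j)}-W^{(k)}+W^{(j,k)}$. The rising factorial is denoted by $(a)_k$, and $\mathcal Lf(z):=\int_0^\infty e^{-zu}f(u)\dd u$.

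\subsection{The mixed-norm balls}

Let $(\rho_i,Y_i)$, $i\le m$, be independent copies of $(\rho,Y)$, and let $U$ be independent of them and uniform on $[0,1]$. The representation in \cite[Proposition 1]{JKP}, which extends that of \cite{SZ,RR}, gives
\begin{equation}\label{rep}
T\overset{d}{=}U^{1/N}\frac{|(Y_i)_{i\le m}|_r}{|(\rho_i)_{i\le m}|_p}\quad(p<\infty),\qquad T\overset d=|(Y_i)_{i\le m}|_r\quad(p=\infty).
\end{equation}
Kempka and Vyb\'iral \cite{KV} proved that
\[
\vol(\B_{p,q}^{m,n})=\frac{(2\Gamma(1+1/q))^N\,\Gamma(1+n/p)^m}{\Gamma(1+N/p)\,\Gamma(1+n/q)^m}.
\]
Rewriting the gamma functions in terms of $\omega$, we obtain
\begin{equation}\label{V}
V^{m,n}(t)=\PP\Bigl[T\le t\,\frac{h_q}{h_s}\exp\Bigl(\frac{L(n)}n-\frac{\omega(N/p)-\omega(N/r)}{N}\Bigr)\Bigr].
\end{equation}
The function $\omega$ is increasing. By Binet's formula, $\omega(z)=\frac12\log(2\pi z)+J(z)$, where
\begin{equation}\label{binet}
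J=\mathcal L\Bigl[\frac1u\Bigl(\frac1{e^u-1}-\frac1u+\frac12\Bigr)\Bigr],\qquad J(z)=\frac1{12z}+O(z^{-3}).
\end{equation}

Now let $r,s<\infty$ and $x=r/s$. We have $\E\rho^r=G_p(n)$, where $G_\infty(z):=z/(z+r)$ and, for $p<\infty$, $G_p(z):=(p/z)^{r/p}\,\Gamma(\frac{z+r}p)/\Gamma(\frac zp)$. In the latter case
\begin{equation}\label{G}
\begin{split}
\log G_p(z)&=\Bigl(\frac{z+r}p-\frac12\Bigr)\log\Bigl(1+\frac rz\Bigr)-\frac rp+J\Bigl(\frac{z+r}p\Bigr)-J\Bigl(\frac zp\Bigr)\\
&=\frac{r(r-p)}{2pz}-\frac{r(r-p)(2r-p)}{12pz^2}+O(z^{-3}).
\end{split}
\end{equation}
By polar integration, $|\eta|_q$ is independent of $\eta/|\eta|_q$, and $\E|\eta|_q^r=G_q(n)$. Let $Z_1,Z_2,\dots$ be independent copies of $Z$. It follows that
\begin{equation}\label{mom}
\E Y^r=M^{x}H(n)\frac{G_p(n)}{G_q(n)},\qquad\text{where}\quad H(n):=\E\Bigl(\frac1n\sum_{j\le n}Z_j\Bigr)^x.
\end{equation}

\subsection{Auxiliary tools and results}

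The first lemma is a second-order Poincar\'e inequality. It belongs to the method of Chatterjee \cite{Cha}, which Lachi\`eze-Rey and Peccati \cite{LP} adapted to the Kolmogorov distance. The monotonicity argument in the proof is due to Shao and Zhang \cite{ShZ}. We include the proof to have exactly the form that we need.

\begin{lem}\label{stein}
Let $W=f(\xi_1,\dots,\xi_d)$ have mean $0$ and variance $1$. Suppose that $\nm{D_jW}4\le\delta$ and $\sum_{k\ne j}\nm{D_jD_kW}4\le\delta$ for every $j$. Then $\sup_y|\PP[W\le y]-\Phi(y)|\le12\sqrt d\,\delta^2$.
\end{lem}

\begin{proof}
Let $\xi^{[j]}$ be the vector $\xi$ with its first $j$ entries replaced by their copies. Put $\Delta_j=D_jW$ and $\tilde\Delta_j=f(\xi^{[j-1]})-f(\xi^{[j]})$. Exchanging $\xi_j$ and $\xi_j'$ turns $W$ into $W-\Delta_j$ and changes the signs of $\Delta_j$ and $\tilde\Delta_j$. By telescoping, for Lipschitz $h$,
\[
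\E[Wh(W)]=\sum_j\E[h(W)\tilde\Delta_j]=\frac12\sum_j\E\bigl[(h(W)-h(W-\Delta_j))\tilde\Delta_j\bigr].
\]
In particular $S:=\frac12\sum_j\Delta_j\tilde\Delta_j$ has mean $1$. By the same exchange, $S^*:=\sum_j\Delta_j|\tilde\Delta_j|$ has mean $0$.

Let $h$ be the bounded solution of $h'(w)-wh(w)=\mathbf 1_{w\le y}-\Phi(y)$. Then $|h'|\le1$, and $wh(w)$ is increasing and bounded by $1$ in absolute value \cite[Lemma 2.3]{CGS}. The function $\chi(w):=wh(w)+\mathbf 1_{w>y}$ is increasing, $|\chi|\le2$, and $|h'(a)-h'(b)|\le|\chi(a)-\chi(b)|$. Hence
\[
|h(W)-h(W-\Delta_j)-\Delta_jh'(W)|\le\Delta_j\bigl(\chi(W)-\chi(W-\Delta_j)\bigr).
\]
Using the exchange once more, we get
\[
|\PP[W\le y]-\Phi(y)|\le\E|1-S|+\E[\chi(W)S^*]\le\sqrt{\Var S}+2\sqrt{\Var S^*}.
\]
Now resample $\xi_k$ or $\xi_k'$. For $j\ne k$, each of $\Delta_j,\tilde\Delta_j$ changes by at most $\nm{D_jD_kW}4$ in $L^4$. The $k$th summand of $S$ or $S^*$ changes by at most $2\delta^2$ in $L^2$. So $S$ and $S^*$ change by at most $4\delta^2$ in $L^2$. The Efron--Stein inequality, applied to the $2d$ variables, bounds both variances by $16d\delta^4$.
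\end{proof}

\begin{lem}\label{chain}
Let $f$ be the logarithm or a real power, and let $K\ge1$. There is $K'$ such that for every $W>0$,
\[
\nm{D_jf(W)}K\le C\nm{D_jW}{K'},\quad
\nm{D_jD_kf(W)}K\le C\bigl(\nm{D_jD_kW}{K'}+\nm{D_jW}{K'}\nm{D_kW}{K'}\bigr).
\]
Here $C$ depends only on $f$, $K$, and an upper bound for $\nm{W^{\pm1}}{K'}$.
\end{lem}

\begin{proof}
Let $w$ be the bilinear function on $[0,1]^2$ with corner values $W,W^{(j)},W^{(k)},W^{(j,k)}$. Then $D_jD_kf(W)$ is the integral of $f''(w)\partial_1w\,\partial_2w+f'(w)\partial_1\partial_2w$. The values of $w$ lie between the smallest and the largest corner value, and each corner value has the law of $W$. Also $\partial_1\partial_2w=D_jD_kW$, and $-\partial_1w$ is a convex combination of two variables distributed as $D_jW$; similarly for $\partial_2w$. H\"older's inequality gives the second bound. The first follows in the same way from the mean value theorem.
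\end{proof}

Next we derive an exact formula for $H$. The function $\phi(\lambda):=\E e^{-\lambda Z}$ is smooth on $[0,\infty)$ and analytic on $(0,\infty)$. The map $\lambda\mapsto u=-\log\phi(\lambda)$ is a diffeomorphism of $[0,\infty)$; let $\lambda(u)$ be its inverse. Jensen's inequality gives $\lambda(u)\ge u$. Put
\[
g(u):=\Bigl(\frac{u}{\lambda(u)}\Bigr)^x,\qquad b_k:=\frac{g^{(k)}(0)}{k!},\qquad g_K(u):=g(u)-\sum_{k<K}b_ku^k .
\]
The $b_k$ are polynomials in $x$ and in the moments of $Z$.

\begin{lem}\label{Hlem}
For every integer $K>x$, the number $H(n)$ is the value at $z=n$ of
\begin{equation}\label{H}
H(z):=\sum_{k<K}\frac{(1-x)_k\,b_k}{z^{k}}+\frac{z^{1-x}}{\Gamma(1-x)}\int_0^\infty u^{-x}g_K(u)e^{-zu}\dd u,\qquad z>0 .
\end{equation}
The last term is $O(z^{-K})$ as $z\to\infty$. In particular,
\begin{equation}\label{logH}
\log H(n)=x(x-1)\Bigl[\frac{v}{2n}+\Bigl(\frac{(x-2)\kappa}6+\frac{(3-2x)v^2}4\Bigr)\frac1{n^2}\Bigr]+O(n^{-3}).
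\end{equation}
\end{lem}

\begin{proof}
We regard $x$ as a free parameter. Let $\Sigma=Z_1+\dots+Z_n$. For $0<x<1$ we have $\Gamma(1-x)\Sigma^x=\int_0^\infty\lambda^{-x}\Sigma e^{-\lambda\Sigma}\dd\lambda$. Moreover $\E[\Sigma e^{-\lambda\Sigma}]\dd\lambda=-\mathrm d(\phi^n)=ne^{-nu}\dd u$. Hence
\[
H(n)=\frac{n^{1-x}}{\Gamma(1-x)}\int_0^\infty u^{-x}g(u)e^{-nu}\dd u,
\]
which is \eqref{H}. For complex $x$ with positive real part we have $|g|\le1$. Therefore $|g_K(u)|\le Cu^K$ on $(0,\infty)$, locally uniformly in $x$. This proves the error bound. It also shows that both sides of the identity are holomorphic in $0<\operatorname{Re}x<K$, so the identity holds there.

Finally, $u=\lambda-\frac v2\lambda^2+\frac\kappa6\lambda^3+O(\lambda^4)$. This gives $b_0=1$, $b_1=-\frac{xv}2$, and $b_2=x(\frac\kappa6+\frac{(x-3)v^2}8)$, and \eqref{logH} follows.
\end{proof}

The last lemma collects standard facts from Borel summation; see \cite{MS} for the general theory. Let $\mathcal E$ be the set of functions $\mathcal Lf(z)$, considered for large $z$, such that $f$ is holomorphic in some strip $|\operatorname{Im}u|<\delta$ and satisfies $|f(u)|\le Ce^{C|u|}$ there.

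\begin{lem}\label{borel}
The set $\mathcal E$ is closed under linear combinations, products, substitutions $z\mapsto az+b$ with $a>0$ and $b\in\R$, and the map $F\mapsto e^F-1$. It contains $J$ and every function that is holomorphic at infinity and vanishes there.
\end{lem}

\begin{proof}
Products correspond to the convolution $\int_0^uf_1(u')f_2(u-u')\dd u'$ along a segment, which stays in the strip. Induction gives $|f^{*k}(u)|\le C^k|u|^{k-1}e^{C|u|}/(k-1)!$. So $e^{\mathcal Lf}-1=\mathcal L\sum_{k\ge1}f^{*k}/k!$ belongs to $\mathcal E$. Substitutions amount to rescaling $f$ and multiplying it by an exponential. The assertion about $J$ follows from \eqref{binet}. A convergent series $\sum_{k\ge1}a_kz^{-k}$ is the transform of $\sum_{k\geq1} a_ku^{k-1}/(k-1)!$, which is entire of exponential type.
\end{proof}

\section{Proof of the Berry--Esseen theorem}

\begin{proof}[Proof of Theorem \ref{A}]
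Put $P_i=\rho_i^p$ and $Q_i=(Y_i/\mu_n)^r$. Both have mean $1$. Let $\bar P,\bar Q$ be their averages over $i\le m$. By \eqref{rep}, $\log(T/\mu_n)$ has the law of
\[
F:=\frac1r\log\bar Q-\frac1p\log\bar P+\frac{\log U}{N}=F_1+F_2,\qquad\text{where}\quad F_1:=\frac{\bar Q-1}r-\frac{\bar P-1}p .
\]
If $p=\infty$, all terms containing $P_i$ or $U$ are omitted.

\textit{Step 1: the variance.} For $p<\infty$ we have $\Var P_1=p/n$ and $\Cov(P_1,Q_1)=\E\rho^{p+r}/\E\rho^r-1=r/n$. In all cases we obtain $\Var F_1=\sigma_n^2/N$. For $n\ge2$ the variable $Q_1/r-P_1/p$ is not constant, so $\sigma_n>0$.

Apply \eqref{G}, \eqref{mom}, and \eqref{logH} with $r$ and with $2r$. This gives $\mu_n\to M^{1/s}$ and
\[
\log\frac{\E Y^{2r}}{(\E Y^r)^2}=\frac{r^2}n\Bigl(\frac v{s^2}-\frac1q+\frac1p\Bigr)+O(n^{-2}).
\]
Thus $\sigma_n^2=\sigma^2+O(1/n)$. If $q=s$, then $Y=\rho$. For $p<\infty$, \eqref{G} shows that the last logarithm equals $\frac{r^2}{pn}+(\frac12-\frac rp)\frac{r^2}{n^2}+O(n^{-3})$, whence $n\sigma_n^2\to(r-p)^2/(2p^2)$. For $p=\infty$ one finds $\sigma_n^2=1/(n+2r)$.

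Let $\varepsilon=N^{-1/2}$ if $q\ne s$, and $\varepsilon=m^{-1/2}$ if $q=s$. In both cases $\sqrt{\Var F_1}$ is of exact order $1/(N\varepsilon)$.

\textit{Step 2: reduction.} We shall show that $\nm{F_2}4\le C/N$. We shall also write $F$ as a function of at most $\varepsilon^{-2}$ cells in such a way that
\begin{equation}\label{goal}
\nm{D_jF}4\le\frac CN,\qquad\sum_{k\ne j}\nm{D_jD_kF}4\le\frac CN.
\end{equation}
These bounds suffice. We may assume that $\varepsilon$ is small, since otherwise the theorem is trivial. The bound on $F_2$ gives
\[
|\E F|+\bigl|\sqrt{\Var F}-\sqrt{\Var F_1}\bigr|\le C\varepsilon\sqrt{\Var F_1}.
\]
Lemma \ref{stein} with $\delta=C\varepsilon$ shows that the standardized $F$ is within Kolmogorov distance $C\varepsilon$ of $\Phi$. Replacing its mean by $0$ and its variance by $\Var F_1$ costs another $C\varepsilon$.

\textit{Step 3: one row.} We divide each row into $n$ cells, the $j$th containing $\eta_j$. If $p<\infty$, write $\rho^p$ as the mean of $n$ independent gamma variables of shape $1/p$ and mean $1$, and put one into each cell. If $p=\infty$, put the uniform variable $\rho^n$ into the first cell. If $q=\infty$, we replace $\eta_1$ by $1$, so that $|\eta|_\infty=1$. Conditioning on the largest coordinate shows that this does not change the law of $Y$.

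Call a positive function $W$ of the row \emph{regular} if for every $K$, all sufficiently large $n$, and all $j\ne k$,
\[
\nm{W^{\pm1}}K\le C,\qquad\nm{D_jW}K\le C/n,\qquad\nm{D_jD_kW}K\le C/n^2.
\]
The means $\rho^p$, $|\eta|_q^q$, and $|\eta|_s^s$ are regular whenever their exponent is finite. Indeed, their second differences vanish, and their summands $a_j$ have all positive moments and some negative moment. Negative moments of the mean are bounded by the arithmetic--geometric mean inequality,
\begin{equation}\label{amgm}
\E\Bigl(\frac1n\sum_ja_j\Bigr)^{-K}\le\prod_j\E a_j^{-K/n}\le\max_j\bigl(\E a_j^{-\beta}\bigr)^{K/\beta}\qquad(n\ge K/\beta).
\end{equation}
For $p=\infty$ the variable $\rho$ is regular as well, since it depends on one cell and $\nm{1-\rho}K\le C/n$. Real powers of regular variables are regular by Lemma \ref{chain}. Products are regular by H\"older's inequality and the rule $D_j(W_1W_2)=(D_jW_1)W_2+W_1^{(j)}D_jW_2$. Hence $P_i$ and $Q_i$ are regular.

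Only finitely many orders $K$ are used below. Fix $n_0$ large enough for all of them, and assume $n\ge n_0$ in Steps 4 and 5.

\textit{Step 4: the remainder, and the case $q\neq s$.} Use the $N$ cells of all rows, and add $U$ to one of them. Jensen's inequality gives $\nm{\bar Q^{\pm1}}K\le C$. We have $\nm{D_j\bar Q}K\le C/N$. Further, $\nm{D_jD_k\bar Q}K\le C/(Nn)$ for cells in the same row, and $D_jD_k\bar Q=0$ for cells in different rows. Burkholder's inequality for the martingale that reveals the cells one at a time yields $\nm{\bar Q-1}K\le CN^{-1/2}$. The same bounds hold for $\bar P$. Since $0\le w-1-\log w\le(w-1)^2/w$, we get $\nm{F_2}4\le C/N$.

By Lemma \ref{chain}, $\nm{D_jF}4\le C/N$. The same lemma bounds $\nm{D_jD_kF}4$ by $C/(Nn)$ for cells in the same row and by $C/N^2$ otherwise. Summing over $k$ proves \eqref{goal} for $q\ne s$.

\textit{Step 5: the case $q=s$.} Now use the $m$ rows as cells. We claim that
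\[
\nm{(Q_i-1)/r-(P_i-1)/p}4\le C/n.
\]
For $p<\infty$ this follows from $Q_i=P_i^{r/p}/G_p(n)$, $G_p(n)=1+O(1/n)$, the bound $\nm{P_i-1}K\le Cn^{-1/2}$, and
\[
\bigl|w^{r/p}-1-\tfrac rp(w-1)\bigr|\le C(w-1)^2(1+w^{r/p-2}).
\]
For $p=\infty$ it follows from $\nm{1-\rho^r}4\le C/n$. Consequently $\nm{D_iF}4\le\nm{D_iF_1}4+2\nm{F_2}4\le C/N$. The first differences of $\bar P$ and $\bar Q$ are at most $C/(m\sqrt n)$ in $L^K$, and their second differences vanish. Lemma \ref{chain} gives $\nm{D_iD_kF}4\le C/(m^2n)$, and \eqref{goal} follows.

\textit{Step 6: $2\le n<n_0$.} Again use the rows as cells, with $n$ now treated as a constant. The variables $P_i,Q_i$ have all positive moments and some negative moment. By \eqref{amgm} with $m$ in place of $n$, the required negative moments of $\bar P,\bar Q$ are bounded for $m\ge m_0$. The argument of Step 4, with one cell per row, then gives \eqref{goal} and the bound on $F_2$. The finitely many remaining pairs $(m,n)$ are absorbed into $C$.
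\end{proof}

\section{Proof of the expansion and of rigidity}

By \eqref{mom} and the definition of $A_n$,
\begin{equation}\label{dn}
\log\frac{A_n}A=\frac1r\log\frac{\Psi(n)}{H(n)},\qquad\text{where}\quad\Psi(z):=e^{rL(z)/z}\,\frac{G_q(z)}{G_p(z)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}, parts (a) and (b)]
The logarithms of $H$, $G_p$, and $G_q$ are $O(1/n)$. We have $L(n)=-\frac12\log n+O(1)$ if $q<p=\infty$, and $L(n)=\frac12\log n+O(1)$ if $p<q=\infty$. This proves (a).

If $p,q<\infty$, then
\begin{equation}\label{L}
L(z)=\frac12\log\frac{qr}{ps}+J(z/p)-J(z/q)-J(z/r)+J(z/s).
\end{equation}
If $p=q=\infty$, the same holds with all occurrences of $p$ and $q$ cancelled, and $G_p=G_q$. Stirling's series and Lemma \ref{Hlem} now give the complete expansion. The values of $c_1$ and $c_2$ result from inserting \eqref{binet}, \eqref{G}, \eqref{logH}, and \eqref{L} into \eqref{dn}.
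\end{proof}

For (c) we first show that equality of the asymptotic series of $H$ and $\Psi$ forces equality of the functions. We then compare their singularities on the negative half-axis.

\begin{proof}[Proof of Theorem \ref{B}, part (c)]
If $p=q$ and $r=s$, then $H=\Psi=1$. Conversely, assume that all $c_k$ vanish. Fix an integer $K>x+1$.

\textit{Step 1: an integral formula for $\Psi$.} By \eqref{G}, \eqref{L}, and Lemma \ref{borel}, we have $\log\Psi\in\mathcal E$. Hence $\Psi=1+\mathcal Lf$, where $f$ is holomorphic and of exponential growth in a strip around $\R$. By Cauchy's estimates, the derivatives of $f$ grow at most exponentially on $\R$. Put $\psi_0=1$ and $\psi_k=f^{(k-1)}(0)$ for $k\geq1$. Integration by parts gives
\[
\Psi(z)=\sum_{k<K}\psi_kz^{-k}+z^{1-K}\mathcal Lf^{(K-1)}(z).
\]
Write $z^{1-K}=z^{1-x}\mathcal L[u^{K-x-1}/\Gamma(K-x)](z)$ and use the convolution theorem. For large $z$ this yields
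\begin{equation}\label{Psi}
\Psi(z)=\sum_{k<K}\psi_kz^{-k}+z^{1-x}\int_0^\infty u^{-x}\tilde g(u)e^{-zu}\dd u,
\end{equation}
where
\[
\tilde g(u):=\frac{u^K}{\Gamma(K-x)}\int_0^1(1-\theta)^{K-x-1}f^{(K-1)}(\theta u)\dd\theta .
\]
The function $\tilde g$ is holomorphic in the strip. By the beta integral, its Taylor series at $0$ is $\sum_{k\ge K}\psi_ku^k/\Gamma(k+1-x)$.

\textit{Step 2: $H(z)=\Psi(z)$ for all large real $z$.} By \eqref{dn} and our assumption, the asymptotic series of $H$ and $\Psi$ coincide. That is, $\psi_k=(1-x)_kb_k$ for all $k$.

If $x$ is an integer, then $\psi_k=0$ for $k\ge x$. The last terms of \eqref{H} and \eqref{Psi} both vanish, and the claim follows.

Suppose that $x$ is not an integer. Then $g_K$ and $\Gamma(1-x)\tilde g$ have the same Taylor series at $0$, so $\sum b_ku^k$ has a positive radius of convergence. Convergence is preserved under powers, composition, and inversion of power series. Therefore the Taylor series of $\lambda(u)=ug(u)^{-1/x}$ converges near $0$, and so does that of $\phi$. The latter is $\sum(-\lambda)^k\E Z^k/k!$. Thus $Z$ has an exponential moment, and $\phi$ is analytic at $0$. It follows that $g$ is analytic at every point of $[0,\infty)$. The identity theorem gives $g_K=\Gamma(1-x)\tilde g$ on $[0,\infty)$. Now compare \eqref{H} with \eqref{Psi}.

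\textit{Step 3: $z^xH(z)$ extends meromorphically to $\C$.} For integer $x$ this is clear from \eqref{H}. Otherwise, split the integral in \eqref{H} at $u=1$:
\begin{align*}
\Gamma(1-x)z^{x-1}H(z)={}&\sum_{k<K}b_k\Bigl(\Gamma(k+1-x)z^{x-k-1}-\int_1^\infty u^{k-x}e^{-zu}\dd u\Bigr)\\
&+\int_0^1u^{-x}g_K(u)e^{-zu}\dd u+\int_1^\infty\lambda(u)^{-x}e^{-zu}\dd u .
\end{align*}
By the series for the incomplete gamma function, the $k$th bracket equals $\sum_{j\ge0}\frac{(-z)^j}{j!(j+k+1-x)}$, which is entire. The integral over $[0,1]$ is entire too. With $\lambda_1=\lambda(1)$, integration by parts gives
\[
z\int_1^\infty\lambda(u)^{-x}e^{-zu}\dd u=\lambda_1^{-x}e^{-z}-x\int_{\lambda_1}^\infty\lambda^{-x-1}\phi(\lambda)^z\dd\lambda .
\]
Rescaling the variable in the integral that defines $\phi$ shows that $\phi(\lambda)=\lambda^{-1/s}\varphi(\lambda^{-\beta})$, where $\varphi$ is positive and smooth on $[0,\infty)$. Indeed, for $q<\infty$ we take $\beta=q/s$ and
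\[
\varphi(\epsilon)=c\int_0^\infty e^{-y^s/M-\epsilon y^q/q}\dd y
\]
with a constant $c>0$. For $q=\infty$ we take $\beta=1$ and $\varphi(\epsilon)=\int_0^{\epsilon^{-1/s}}e^{-y^s/M}\dd y$.

For every $l$, Taylor's formula gives $\varphi(\epsilon)^z=\sum_{j<l}a_j(z)\epsilon^j+O(\epsilon^l)$, with entire $a_j$ and locally uniformly in $z$. Hence
\[
\int_{\lambda_1}^\infty\lambda^{-x-1}\phi(\lambda)^z\dd\lambda-\sum_{j<l}a_j(z)\frac{\lambda_1^{-x-z/s-j\beta}}{x+z/s+j\beta}
\]
extends holomorphically to $\operatorname{Re}z>-s(x+l\beta)$. As $l$ is arbitrary, the claim follows.

\textit{Step 4: comparison of singularities.} For $z>0$ put
\[
\Lambda(z):=\log\frac{\Gamma(1+z/p)\,\Gamma(1+z/s)}{\Gamma(1+z/q)\,\Gamma(1+z/r)} .
\]
The definitions of $L$, $G_p$, and $G_q$ give $\Psi(z)=z^{1-x}R(z)e^{r\Lambda(z)/z}$. Here $R$ is a nonzero constant if $p=q=\infty$. Otherwise it is a nonzero multiple of $\Gamma(\frac{z+r}q)\Gamma(\frac zp)/(\Gamma(\frac zq)\Gamma(\frac{z+r}p))$.

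By Steps 2 and 3, $\Omega(z):=e^{r\Lambda(z)/z}$ extends from large real $z$ to a meromorphic function on $\C$, which is not identically zero. Logarithmic differentiation gives
\[
\Lambda(z)=z\Lambda'(z)-\frac{z^2\Omega'(z)}{r\,\Omega(z)} .
\]
The function $\Lambda'$ is a combination of digamma functions, so the right-hand side is meromorphic on $\C$. Thus $\Lambda'$ has a meromorphic primitive, and all its residues vanish.

The four gamma factors contribute residue $-1$ at each point of $-p\N$ and of $-s\N$, and residue $+1$ at each point of $-q\N$ and of $-r\N$. An infinite exponent contributes nothing. So the multiset union of $p\N$ and $s\N$ equals that of $q\N$ and $r\N$. Compare the least elements, remove the corresponding progression from both sides, and repeat. This gives $\{p,s\}=\{q,r\}$ as multisets. Since $q\ne s$, we conclude that $p=q$ and $s=r$.
\end{proof}

\section{Proofs of the applications}

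\subsection{Finite exponents in the second ball}

\begin{proof}[Proof of Corollary \ref{crit}]
By \eqref{V}, we have $V^{m,n}(t)=\PP[\log(T/\mu_n)\le\log(tA_n)+e_N]$, where $e_N=(\omega(N/r)-\omega(N/p))/N$. This term is $O(1/N)$ for $p<\infty$ and $O(N^{-1}\log N)$ for $p=\infty$. Theorem \ref{A} gives \eqref{Vapprox}.

By Theorem \ref{B}, $\sqrt N\log(A_n/A)=\theta_{m,n}(1+o(1))$, where the $o(1)$ depends only on $n$. Also $\sigma_n\to\sigma$, and $\sup_y|\Phi(ay)-\Phi(y)|\to0$ as $a\to1$. This proves the formula at $t=1/A$.

In our notation, the sequence considered in \cite[Corollary 7]{JKP} is $\sqrt N(e^{e_N}A_n/A-1)$. It equals $\theta_{m,n}(1+o(1))+o(1)$, which proves the last assertion.
\end{proof}

\subsection{Infinite exponents in the second ball}

We first record the upper tail of $Y$. The two regimes are those found for $\ell_p$-balls in \cite{KPT}.

\begin{lem}\label{tail}
Under the assumptions of Theorem \ref{C}, the map $\gamma\mapsto y_\gamma$ is continuous and strictly increasing on $[0,\infty)$, and $y_0=M^{1/s}$. We have $y_\infty=1$ if $p=\infty$ and $s<q$, and $y_\infty=\infty$ otherwise. For $0<\gamma<\infty$,
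\[
\lim_{n\to\infty}n^{-\alpha}\log\PP[Y>y_\gamma]=-\gamma .
\]
\end{lem}

\begin{proof}
The variable $\log\rho$ satisfies a large deviation principle with speed $n$ and convex rate function $a\mapsto I_p(e^a)$. This follows from Cram\'er's theorem for $p<\infty$ and is immediate for $p=\infty$. If $q=s$, then $p<\infty$ and $Y=\rho$, and we are done.

Let $q<s$. We use Nagaev's theorem \cite{Nag}, in the logarithmic form of \cite{BKLP}. If $a_j\ge0$ are i.i.d.\ and $\log\PP[a_1>y]\sim-cy^\alpha$ with $0<\alpha<1$, then
\[
n^{-\alpha}\log\PP\Bigl[\frac1n\sum_{j\le n}a_j>\E a_1+y\Bigr]\to-cy^\alpha\qquad(y>0).
\]
For $a_j=|\eta_j|^s$ we have $\alpha=q/s$ and $c=1/q$. The probability that $\rho$ or $|\eta|_q$ deviates from $1$ by a fixed amount is exponentially small in $n$. It is therefore negligible at speed $n^\alpha$, and the assertions follow.

Let $s<q$. If $q=\infty$, we replace $\eta_1$ by $1$ as before, which changes $|\eta|_s^s$ by at most $1/n$, and we omit $w_2$ below. By Cram\'er's theorem \cite{DZ}, the vector $(\log\rho,|\eta|_s^s,|\eta|_q^q)$ satisfies a large deviation principle with speed $n$ and rate function $\mathcal I(a,w)=I_p(e^a)+\mathcal J(w)$. This function is convex, has compact level sets, and has a unique zero.

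The law defining $\mathcal J$ charges no hyperplane. Hence $\mathcal J$ is finite exactly on the interior of the convex hull of its support \cite[Chapter 9]{BN}, and it is continuous there. This interior is $\{0<w_1<w_2^{s/q}\}$, or $(0,1)$ if $q=\infty$. The value of $y_\infty$ follows.

Now $y_\gamma$ is the maximum of the continuous function $\Upsilon(a,w)=e^aw_1^{1/s}w_2^{-1/q}$ on $\{\mathcal I\le\gamma\}$. Compactness of the level sets gives right-continuity in $\gamma$. Moving a maximizer towards the zero of $\mathcal I$ and using convexity gives left-continuity. Increasing $w_1$ slightly shows strict monotonicity. Consequently the infimum of $\mathcal I$ equals $\gamma$ both on $\{\Upsilon\ge y_\gamma\}$ and on $\{\Upsilon>y_\gamma\}$. The large deviation bounds complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By \eqref{rep} and \eqref{V},
\begin{equation}\label{max}
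V^{m,n}(t)=\PP\Bigl[\max_{i\le m}Y_i\le t\,\frac{h_q}{h_s}\,e^{L(n)/n+\epsilon_n}\Bigr].
\end{equation}
Here $\epsilon_n=0$ if $p=\infty$, and otherwise
\[
\epsilon_n=\log|(\rho_i)_{i\le m}|_p-\frac{\log U+\omega(N/p)}N .
\]
The variable $|(\rho_i)_i|_p^p$ has mean $1$ and variance $p/N$, so $\sqrt N\epsilon_n$ is tight. Also $L(n)=O(\log n)$.

We begin with (d). The value of $\tau_\infty$ is given by Lemma \ref{tail}. If $p=\infty$ and $s<q$, then $Y\le1$ and $L(n)=\omega(n/s)-\omega(n/q)\ge0$. So $V^{m,n}(t)=1$ for all $t\ge h_s/h_q$.

Next we prove the threshold statement. By Lemma \ref{tail}, $m\PP[Y>y]\to0$ if $y>y_\gamma$ and $\gamma<\infty$. Likewise $m\PP[Y>y]\to\infty$ if $y_0<y<y_\gamma$. For $y<y_0$ we have $\PP[Y>y]\to1$. Hence $\PP[\max_iY_i\le y]$ tends to $1$ in the first case and to $0$ in the other two. The statement follows from \eqref{max} and (d).

(a) By the central limit theorem and the delta method, the pairs $\sqrt n(\log\rho_i,\log(Y_i/y_0))$ converge jointly to $(p^{-1/2}\zeta_i',\,\sigma\zeta_i+p^{-1/2}\zeta_i')$. Moreover, $\sqrt n\epsilon_n-\frac1m\sum_i\sqrt n\log\rho_i\to0$ in probability. The maximum in the statement has no atom at $0$, unless $\sigma=0$ and $m=1$. In that exceptional case the two balls coincide and both sides equal $1$.

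(b) Now $\sqrt n\epsilon_n\to0$ in probability, so
\[
V^{m,n}(\tau_0)\le\PP[\sqrt n\log(Y/y_0)\le1]^m+o(1).
\]
Since $\sqrt n\log(Y/y_0)$ converges to a centred Gaussian variable of variance $\sigma^2+1/p>0$, the right-hand side tends to $0$.

(c) Lemma \ref{tail} and monotonicity give $n^{-\alpha}\log\pi_n\to-\gamma$. For $p=\infty$, formula \eqref{max} reads $V^{m,n}(\tau_\gamma)=(1-\pi_n)^m=e^{-m\pi_n}+o(1)$.

Let $p<\infty$ and $\delta=m^{-1/3}$. Then $\PP[|\epsilon_n|>\delta]\to0$, and $\delta$ decays faster than every power of $n$. The density of $\log\rho$ is proportional to $\exp(na-ne^{pa}/p)$. On $\{a\le\log n\}$, a shift by $\pm\delta$ changes it by a factor $\exp(O(n^{1+p}\delta))=1+o(1)$. Both before and after the shift, the complement has mass at most
\[
\PP[\rho>n/2]\le e^{-nI_p(n/2)}=o(1/m),
\]
because $\log m=O(n)$. Conditioning on $\eta$, we obtain
\[
m\,\PP\bigl[Y>y_\gamma e^{L(n)/n\pm\delta}\bigr]=(1+o(1))\,m\pi_n+o(1).
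\]
Together with \eqref{max}, this gives $V^{m,n}(\tau_\gamma)=e^{-m\pi_n}+o(1)$.

Finally, let $a\in[0,\infty]$. Choose $a_n\in[1/n,n]$ with $a_n\to a$, and put $m=\lceil a_n/\pi_n\rceil$. Then $n^{-\alpha}\log m\to\gamma$, and the limit of the volume is $e^{-a}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rest}]
The bound on $T$ in \eqref{V} is at most $Ct$ for all $m,n$. For $p<\infty$, the factor $U^{1/N}/|(\rho_i)_i|_p$ in \eqref{rep} tends to $1$ in probability as $N\to\infty$.

(a) Here $\rho\to1$, $|\eta|_q\to1$, and $|\eta|_\infty\to\infty$ in probability, so $Y\to\infty$ in probability. Fix $y>0$. By Markov's inequality, at least half of the $Y_i$ exceed $y$ with probability at least $1-2\PP[Y\le y]$. On this event $|(Y_i)_i|_r\ge2^{-1/r}y$. Thus $T\to\infty$ in probability, uniformly in $m$.

(b) If $q=s$, then $Y=\rho$, and $q$ cancels from \eqref{V}.

(c) For $p<\infty$ the law of $Y$ has unbounded support, so $\max_{i\le m}Y_i\to\infty$ in probability. For $p=\infty$ both normalized balls are $m$-fold Cartesian products.
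\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BN} O.~Barndorff-Nielsen. \emph{Information and Exponential Families in Statistical Theory}. Wiley, 1978.
\bibitem{BKLP} F.~Brosset, T.~Klein, A.~Lagnoux, and P.~Petit. Large deviations at the transition for sums of Weibull-like random variables. arXiv:2007.08164.
\bibitem{Cha} S.~Chatterjee. A new method of normal approximation. \emph{Ann. Probab.} 36 (2008).
\bibitem{CGS} L.~H.~Y.~Chen, L.~Goldstein, and Q.-M.~Shao. \emph{Normal Approximation by Stein's Method}. Springer, 2011.
\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, 2010.
\bibitem{FP} L.~Fr\"uhwirth and J.~Prochno. Sharp concentration phenomena in high-dimensional Orlicz balls. arXiv:2407.15579.
\bibitem{JP} S.~G.~G.~Johnston and J.~Prochno. Berry--Esseen bounds for random projections of $\ell_p^n$-balls. arXiv:1911.00695.
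\bibitem{JKP} M.~L.~Juhos, Z.~Kabluchko, and J.~Prochno. Limit theorems for mixed-norm sequence spaces with applications to volume distribution. \emph{Electron. J. Probab.} 29 (2024). Statement numbers refer to arXiv:2209.08937.
\bibitem{KP} Z.~Kabluchko and J.~Prochno. The maximum entropy principle and volumetric properties of Orlicz balls. arXiv:2007.05247.
\bibitem{KPT} Z.~Kabluchko, J.~Prochno, and C.~Th\"ale. High-dimensional limit theorems for random vectors in $\ell_p^n$-balls. arXiv:1709.09470.
\bibitem{KV} H.~Kempka and J.~Vyb\'iral. Volumes of unit balls of mixed sequence spaces. \emph{Math. Nachr.} 290 (2017).
\bibitem{LP} R.~Lachi\`eze-Rey and G.~Peccati. New Kolmogorov bounds for functionals of binomial point processes. arXiv:1505.04640.
\bibitem{MP} S.~Matzberger and J.~Prochno. Large deviations and the asymptotic geometry of Lorentz balls. arXiv:2611.20761.
\bibitem{MS} C.~Mitschi and D.~Sauzin. \emph{Divergent Series, Summability and Resurgence I}. Lecture Notes in Math. 2153, Springer, 2016.
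\bibitem{Nag} A.~V.~Nagaev. Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold, I and II. \emph{Theory Probab. Appl.} 14 (1969).
\bibitem{RR} S.~T.~Rachev and L.~R\"uschendorf. Approximate independence of distributions on spheres and their stability properties. \emph{Ann. Probab.} 19 (1991).
\bibitem{SS} G.~Schechtman and M.~Schmuckenschl\"ager. Another remark on the volume of the intersection of two $L_p^n$ balls. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1469, Springer, 1991.
\bibitem{SZ} G.~Schechtman and J.~Zinn. On the volume of the intersection of two $L_p^n$ balls. \emph{Proc. Amer. Math. Soc.} 110 (1990).
\bibitem{Schm} M.~Schmuckenschl\"ager. CLT and the volume of intersections of $l_p^n$-balls. \emph{Geom. Dedicata} 85 (2001).
\bibitem{ShZ} Q.-M.~Shao and Z.-S.~Zhang. Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. \emph{Ann. Probab.} 47 (2019). See also, by the same authors, Berry--Esseen bounds for functionals of independent random variables, \emph{Stochastic Process. Appl.} (2025).
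\bibitem{WZ} S.~Wang and Q.~Zeng. Volume asymptotics of Schatten ball intersection and difference. arXiv:2611.41258.
\end{thebibliography}

\end{document}
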